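\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Tup}{\mathsf{Tup}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ta}{\mathbf{a}}
\newcommand{\tb}{\mathbf{b}}
\newcommand{\tc}{\mathbf{c}}
\newcommand{\tp}{\mathbf{p}}
\newcommand{\tY}{\mathbf{Y}}

\begin{document}

\title{Strong Completeness for Coalgebras via Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
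\keywords{coalgebras, modal logic, strong completeness,
J\'onsson--Tarski theorem, sifted colimits}

\begin{abstract}
Kurz and Rosick\'y proved that the finitary modal logic of a
set-functor is sound and strongly complete whenever the functor
preserves finite sets and weakly preserves cofiltered limits. We give a
short proof, based on the category of finite tuples in an algebra. The
paper has two parts.

Part I axiomatises the logic by two schemes and proves the theorem,
together with the J\'onsson--Tarski representation behind it, from
Stone's theorem alone. The two properties of the functor that the proof
uses are shown to be necessary as well.

Part II applies tuples to arbitrary varieties. It gives a short proof
of Kurz and Rosick\'y's characterisation of the functors that have a
finitary presentation, and confirms that the logic of Part I is theirs.
\end{abstract}

\maketitle

\section{Introduction}

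\noindent The subject of this paper is the strong completeness theorem
of Kurz and Rosick\'y \cite[Section 9]{KR}. There are two parts, which
share one construction but ask for different backgrounds, so we first
say what is in each.

\medskip\noindent Part I needs only Boolean algebras and the notion of
a cofiltered limit. It proves the theorem in its original generality:
for the global consequence relation, with arbitrary sets of variables
and of hypotheses, and with every modal algebra represented over its
ultrafilters. The whole proof consists of Lemma~\ref{lem:tuples} and
Theorems~\ref{thm:JT} and~\ref{thm:main}.

\medskip\noindent Part II uses basic facts on sifted colimits. It
proves the main theorem of the first part of \cite{KR}, on
presentations of functors, and translates Part I into the functorial
language of that paper. Part I does not depend on it.

\bigskip To explain the idea, recall what has to be done. Given a
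functor $T:\Set\to\Set$ and a modal algebra $A$, we must turn the set
$SA$ of ultrafilters into a coalgebra $SA\to TSA$. The established
method is to write $SA$ as a limit of finite sets $X_i$, to find for
each ultrafilter a compatible family of elements of the sets $TX_i$,
and to lift this family to $TSA$. The lifting is granted by the
hypothesis on $T$. The work lies in getting from the axioms of the
logic to the compatible family.

\medskip\noindent In \cite{KR} the $X_i$ are dual to finite Boolean
algebras, and the passage is made through a functor $L_T$ on Boolean
algebras. One needs a presentation theorem for $L_T$, the equivalence
of abstract and concrete logics, and a section of the adjoint transpose
of the semantics. The most direct earlier argument known to us is the
one sketched by Schr\"oder and Pattinson \cite[Theorem 2.5]{SP} for
countable languages. There the $X_i$ are the sets of maximal theories
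in finite fragments. The family exists by one-step completeness and is
compatible by separation. Both properties are assumptions, so that a
logic having them must still be supplied.

\medskip\noindent We choose the diagram so that this work disappears.
There is one index for each finite \emph{tuple} $\ta\in A^n$, and the
corresponding finite set is the full cube $2^n$, whatever relations
hold among the entries of $\ta$. The $n$-ary modal operators are the
subsets of $T(2^n)$. Our first axiom scheme then says that an
ultrafilter picks an element of $T(2^n)$ at each index, and our second
says that these elements are compatible. It remains to see that the
diagram is cofiltered, and this holds because a cube retracts onto each
of its non-empty subsets. No one-step calculus, separation argument,
presentation theorem or adjoint transpose is needed.

\bigskip\noindent\textbf{Further related work } The representation over
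ultrafilters is due to J\'onsson and Tarski \cite{JT} for Kripke frames
and to Kupke, Kurz and Pattinson \cite{KKP} for coalgebras. Its
derivation from weak preservation of limits is the idea of \cite{KR},
and we keep it. Dahlqvist \cite{D} develops the categorical method
further, and Bergfeld and Venema \cite{BV} prove strong completeness
for Moss's logic. The semantics by predicate liftings is Pattinson's
\cite{P}, and the description of all finitary liftings by subsets of
$T(2^n)$ is Schr\"oder's \cite{S}. Balan, Kurz and Velebil
\cite[Section 2]{BKV} describe $L_T$ as a left Kan extension with these
generators. Our two schemes spell out the colimit formula for that
extension, and our category of tuples is the familiar category of
elements of an algebra in Lawvere's functorial semantics, see
\cite{ARV}. Presentations of functors were introduced by Bonsangue and
Kurz \cite{BK}; generalisations of the presentation theorem are in
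\cite{KP,VK}. What we contribute is the observation that the canonical
model can be built directly on the category of tuples, together with
the converse in Proposition~\ref{prop:converse}.

\section{Introduction to Part I: The Logic of a Set-Functor}
\label{sec:logic}

\noindent\textbf{Boolean algebras. } We write $2=\{0,1\}$ and $PX$ for
the Boolean algebra of subsets of $X$. For a Boolean algebra $A$, let
$SA$ be the set of homomorphisms $A\to 2$, that is, of ultrafilters.
Stone's theorem states that
\[
\iota:A\to PSA,\qquad \iota(a)=\{x\in SA\mid x(a)=1\},
\]
is an injective homomorphism. In particular, $SA$ is non-empty if $A$
is non-trivial.

Every map $f:2^n\to 2^m$ is given by $m$ Boolean terms in $n$
variables, which are unique up to Boolean identities. So $f$ acts on
tuples in any Boolean algebra, sending $\ta\in A^n$ to
$f(\ta)\in A^m$. This action respects identities and composition. It
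also commutes with homomorphisms, which we apply to tuples entrywise. A
tuple $\tY\in(PX)^n$ has a characteristic map $\chi_\tY:X\to 2^n$, and
$\chi_{f(\tY)}=f\circ\chi_\tY$.

\medskip\noindent\textbf{Syntax and semantics. } Fix a functor
$T:\Set\to\Set$. For each $n<\omega$ and each subset
$\sigma\subseteq T(2^n)$ we take an $n$-ary modal operator $[\sigma]$.

\begin{definition}[modal algebra]\label{def:modal}
A \emph{modal algebra} for $T$ is a Boolean algebra with operations
$[\sigma]$ satisfying the following equations in variables
$\tp=(p_1,\dots,p_n)$. For all $\sigma,\tau\subseteq T(2^n)$,
\begin{equation}\tag{B}\label{eq:B}
[\sigma\cap\tau](\tp)=[\sigma](\tp)\wedge[\tau](\tp),\qquad
[T(2^n)\setminus\sigma](\tp)=\neg[\sigma](\tp),
\end{equation}
and for all $f:2^n\to 2^m$ and $\sigma\subseteq T(2^m)$,
\begin{equation}\tag{N}\label{eq:N}
[\sigma](f(\tp))=[(Tf)^{-1}(\sigma)](\tp).
\end{equation}
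\end{definition}

\noindent These equations have rank 1, meaning that each occurrence of
a variable lies under exactly one modal operator.

\begin{definition}[complex algebra]\label{def:complex}
The \emph{complex algebra} of a coalgebra $\xi:X\to TX$ is $PX$ with
the operations
\begin{equation}\label{eq:complex}
[\sigma](\tY)=\{x\in X\mid T\chi_\tY(\xi(x))\in\sigma\}.
\end{equation}
\end{definition}

\begin{example}
Let $T$ be the covariant powerset functor. Then $T\chi_\tY(\xi(x))$ is
the set of patterns of truth values that $\tY$ takes at the successors
of $x$. The usual $\Box$ is the unary operator $[\sigma]$ with
$\sigma=\{\emptyset,\{1\}\}$.
\end{example}

\begin{definition}[consequence, derivability]\label{def:consequence}
\emph{Formulas} are the terms built from an arbitrary set $V$ of
variables by Boolean connectives and modal operators. A \emph{model} is
a coalgebra $(X,\xi)$ with a valuation $V\to PX$. The valuation extends
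uniquely to a homomorphism $\sem{-}$ from formulas to the complex
algebra, and $\phi$ \emph{holds} in the model if $\sem\phi=X$. We write
$\Gamma\models\phi$ if $\phi$ holds in every model in which all members
of $\Gamma$ hold.

Let $\equiv_\Gamma$ be the least congruence on formulas that contains
all substitution instances of the Boolean axioms and of \eqref{eq:B}
and \eqref{eq:N}, as well as the pairs $(\gamma,\top)$ for
$\gamma\in\Gamma$. We write $\Gamma\vdash\phi$ if
$\phi\equiv_\Gamma\top$.
\end{definition}

\noindent Thus $\vdash$ is derivability in finitary equational logic,
without substitution into the hypotheses. The logic is \emph{sound and
strongly complete} if $\vdash$ and $\models$ coincide.

\medskip\noindent\textbf{Cofiltered limits. } A small category is
\emph{cofiltered} if it is non-empty, any two objects receive arrows
from a common object, and for any parallel arrows $f,g$ there is an
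arrow $r$ with $f\circ r=g\circ r$. The functor $T$ \emph{weakly
preserves} a limit $(\pi_i:X\to X_i)$ if every compatible family of
elements $t_i\in TX_i$ has the form $t_i=T\pi_i(t)$ for some $t\in TX$.

\section{Representing Modal Algebras}\label{sec:JT}

\noindent We first describe $SA$ as a cofiltered limit of cubes.

\begin{definition}[category of tuples]\label{def:tuples}
For a Boolean algebra $A$, the objects of $\Tup(A)$ are the tuples
$\ta\in A^n$, $n<\omega$. The arrows from $\ta\in A^n$ to
$\tb\in A^m$ are the maps $f:2^n\to 2^m$ with $f(\ta)=\tb$.
\end{definition}

\begin{lemma}\label{lem:tuples}
Let $A$ be a non-trivial Boolean algebra. Then $\Tup(A)$ is cofiltered,
and the maps
\[
\pi_\ta:SA\to 2^n,\qquad \pi_\ta(x)=x(\ta)\qquad(\ta\in A^n)
\]
form a limit of the diagram $\Tup(A)\to\Set$ given by
$\ta\mapsto 2^n$, $f\mapsto f$.
\end{lemma}

\begin{proof}
The category contains the empty tuple, and the concatenation of two
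tuples projects to both. Given $f,g:\ta\to\tb$, put
$E=\{e\in 2^n\mid f(e)=g(e)\}$. For every $x\in SA$ we have
$f(x(\ta))=x(\tb)=g(x(\ta))$, that is, $x(\ta)\in E$. Hence $E$ is
non-empty, and there is a map $r:2^n\to 2^n$ which has image $E$ and
fixes $E$ pointwise. Then $f\circ r=g\circ r$. Moreover
$x(r(\ta))=r(x(\ta))=x(\ta)$ for all $x$, so $r(\ta)=\ta$ by Stone's
theorem. Thus $r$ is an arrow $\ta\to\ta$, as required.

The $\pi_\ta$ form a cone because $x(f(\ta))=f(x(\ta))$. Let $(e_\ta)$
be a compatible family, so $e_{f(\ta)}=f(e_\ta)$, and let $x:A\to 2$ be
its restriction to tuples of length one. Taking for $f$ the projections
gives $e_\ta=x(\ta)$. Taking for $f$ the connectives then shows
$x\in SA$. No other $x$ induces the family.
\end{proof}

\begin{theorem}[J\'onsson--Tarski representation]\label{thm:JT}
Suppose that $T$ preserves finite sets and weakly preserves cofiltered
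limits. For every modal algebra $A$ there is a coalgebra
$\xi:SA\to TSA$ such that $\iota$ embeds $A$ into the complex algebra
of $(SA,\xi)$.
\end{theorem}

\begin{proof}
If $A$ is trivial, take the empty coalgebra. Otherwise fix $x\in SA$.
For $\ta\in A^n$, the map $\sigma\mapsto x([\sigma](\ta))$ is a Boolean
homomorphism $PT(2^n)\to 2$ by \eqref{eq:B}. As $T(2^n)$ is finite,
there is a unique $t_\ta\in T(2^n)$ such that, for all $\sigma$,
\begin{equation}\label{eq:t}
x([\sigma](\ta))=1\iff t_\ta\in\sigma.
\end{equation}
By \eqref{eq:N}, we have $t_{f(\ta)}\in\sigma$ iff
$Tf(t_\ta)\in\sigma$, and therefore $t_{f(\ta)}=Tf(t_\ta)$. By
Lemma~\ref{lem:tuples} and weak preservation, we can choose
$\xi(x)\in TSA$ with $T\pi_\ta(\xi(x))=t_\ta$ for all $\ta$. This
defines $\xi$. Since $\chi_{\iota(\ta)}=\pi_\ta$, it follows from
\eqref{eq:complex} and \eqref{eq:t} that
\[
x\in[\sigma](\iota(\ta))\iff t_\ta\in\sigma
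\iff x\in\iota([\sigma](\ta)).
\]
So the Boolean embedding $\iota$ preserves every modal operator.
\end{proof}

\section{Strong Completeness}\label{sec:complete}

\noindent The main theorem follows by applying the representation to a
Lindenbaum algebra.

\begin{theorem}[{\cite[Section 9]{KR}}]\label{thm:main}
Suppose that $T:\Set\to\Set$ preserves finite sets and weakly preserves
cofiltered limits. Then for all sets of formulas $\Gamma$ and all
formulas $\phi$,
\[
\Gamma\vdash\phi\iff\Gamma\models\phi.
\]
\end{theorem}

\begin{proof}
Complex algebras satisfy \eqref{eq:B} because inverse images preserve
Boolean operations, and they satisfy \eqref{eq:N} because
$T\chi_{f(\tY)}=Tf\circ T\chi_\tY$. So in a model of $\Gamma$ the
kernel of $\sem{-}$ contains $\equiv_\Gamma$. This is soundness.

For completeness, let $A$ be the modal algebra of formulas modulo
$\equiv_\Gamma$, with quotient map $q$. Take the coalgebra on $SA$ from
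Theorem~\ref{thm:JT} and the valuation $p\mapsto\iota(q(p))$. Then
$\sem{-}=\iota\circ q$, since both sides are homomorphisms and they
agree on variables. As $\iota$ is injective, a formula $\phi$ holds in
this model iff $q(\phi)=q(\top)$, that is, iff $\Gamma\vdash\phi$. In
particular it is a model of $\Gamma$, and so $\Gamma\models\phi$
implies $\Gamma\vdash\phi$.
\end{proof}

\noindent This completes the proof of the theorem. The rest of the
section is a complement. Soundness holds for every $T$, and
completeness used each of the following two facts once.
\begin{enumerate}[(i)]
\item The sets $T(2^n)$ are finite.
\item $T$ weakly preserves the limits of Lemma~\ref{lem:tuples}.
\end{enumerate}
For this logic, no proof can assume less.

\begin{proposition}\label{prop:converse}
The logic of a functor $T$ is strongly complete over every set of
variables if and only if \textup{(i)} and \textup{(ii)} hold.
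\end{proposition}

\begin{proof}
It remains to prove necessity. Call $\Gamma$ satisfiable if it has a
non-empty model, that is, if $\Gamma\not\models\bot$. Derivations are
finite and sound. So strong completeness implies that $\Gamma$ is
satisfiable whenever all its finite subsets are.

For (i), the set $\{\neg[\{t\}](\tp)\mid t\in T(2^n)\}$ is not
satisfiable. But a subset omitting the formula for some $t$ holds on
the carrier $2^n$, with $\xi$ constantly $t$ and with
$\chi_{\sem\tp}$ the identity. Hence the set is finite.

For (ii), let $A$ be a non-trivial Boolean algebra and let
$t_\ta\in T(2^n)$ be a compatible family. Take variables $p_a$ for
$a\in A$, and write $\tp_\ta=(p_{a_1},\dots,p_{a_n})$. Let $\Gamma$
consist of all formulas
\[
p_{\neg a}\leftrightarrow\neg p_a,\qquad
p_{a\wedge b}\leftrightarrow(p_a\wedge p_b),\qquad
[\{t_\ta\}](\tp_\ta).
\]
Those of the first two kinds hold on $SA$ under $p_a\mapsto\iota(a)$.
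Given finitely many of the third kind, let $\tc\in A^k$ be the
concatenation of their tuples. Choose $s:2^k\to SA$ picking a
$\pi_\tc$-preimage wherever one exists. Then $r=\pi_\tc\circ s$ fixes
every $x(\tc)$, so $r(\tc)=\tc$. Thus $t=Ts(t_\tc)$ satisfies
$T\pi_\tc(t)=Tr(t_\tc)=t_\tc$. By projecting, $T\pi_\ta(t)=t_\ta$ for
each of the given tuples, so the given formulas hold when $\xi$ is
constantly $t$.

Hence $\Gamma$ has a non-empty model, say on $(Y,\zeta)$. By the
formulas of the first two kinds, there is a map $g:Y\to SA$ with
$g(y)(a)=1$ iff $y\in\sem{p_a}$. Then
$\chi_{\sem{\tp_\ta}}=\pi_\ta\circ g$, and the formulas of the third
kind say that $Tg(\zeta(y))$ induces $(t_\ta)$, for any $y\in Y$.
\end{proof}

\begin{remark}
The proposition concerns the logic with all operators $[\sigma]$. A
smaller language may be strongly complete even though (i) fails;
examples are given in \cite{SP}.
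\end{remark}

\section{Introduction to Part II: Tuples in a Variety}

\noindent Let $\acal$ be a finitary variety, with forgetful functor $U$
and free algebra functor $F$. A small category is \emph{sifted} if
colimits over it commute with finite products in $\Set$. We use three
textbook facts \cite{ARV}: a small category with finite coproducts is
sifted, $\acal$ is cocomplete, and $U$ preserves sifted colimits.

\begin{definition}[presentation, \cite{BK}]\label{def:presentation}
A \emph{finitary presentation} consists of sets $G_n$ of $n$-ary
operation symbols and sets $E_n\subseteq(UFGUFn)^2$ of rank 1
equations, where $n<\omega$ and $GX=\coprod_n G_n\times X^n$. The
\emph{instance} of $(s,t)\in E_n$ at $\ta:Fn\to A$ is the image of this
pair under $FGU\ta$. The functor presented sends $A$ to the quotient of
$FGUA$ by the congruence generated by all instances.
\end{definition}

\noindent A tuple $\ta\in A^n$ is the same as a homomorphism
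$Fn\to A$. A homomorphism $f:Fm\to Fn$ is an $m$-tuple of $n$-ary
terms, and acts by $f(\ta)=\ta\circ f$. We let $\Tup(A)$ have the
tuples as objects and such $f$ as arrows $\ta\to f(\ta)$. For the
variety $\BA$ of Boolean algebras this agrees with
Definition~\ref{def:tuples}, since $Fn=P(2^n)$ and the homomorphisms
$Fm\to Fn$ are the inverse images along maps $2^n\to 2^m$.

\begin{lemma}\label{lem:dense}
The category $\Tup(A)\op$ is sifted, and the arrows $\ta:Fn\to A$ form
a colimit of the diagram $\ta\mapsto Fn$ over it.
\end{lemma}

\begin{proof}
This well-known fact is proved like Lemma~\ref{lem:tuples}. The empty
tuple and concatenation give finite products in $\Tup(A)$. A cocone
with vertex $B$ is a family $\tb_\ta\in B^n$ with
$\tb_{f(\ta)}=f(\tb_\ta)$. Taking for $f$ the projections gives
$\tb_\ta=g(\ta)$ for a unique map $g:A\to B$. Taking the basic
operations shows that $g$ is a homomorphism.
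\end{proof}

\section{Presenting Functors by Tuples}\label{sec:present}

\noindent The two schemes of Part I make sense for any functor
$L:\acal\to\acal$. Take an $n$-ary symbol $[\sigma]$ for each
$\sigma\in LFn$, and the rank 1 equations
\begin{align}
[o(\sigma_1,\dots,\sigma_k)](\tp)
  &=o([\sigma_1](\tp),\dots,[\sigma_k](\tp)),\tag{B$'$}\label{eq:B2}\\
[\sigma](f(\tp))&=[Lf(\sigma)](\tp).\tag{N$'$}\label{eq:N2}
\end{align}
In \eqref{eq:B2}, $o$ is a basic operation of $\acal$ and
$\sigma_i\in LFn$. In \eqref{eq:N2}, $f:Fm\to Fn$ and $\sigma\in LFm$.

\begin{theorem}[{\cite[Theorem 4.7]{KR}}]\label{thm:present}
If $L:\acal\to\acal$ preserves sifted colimits, then it is presented by
\eqref{eq:B2} and \eqref{eq:N2}. Conversely, every functor with a
finitary presentation preserves sifted colimits.
\end{theorem}

\begin{proof}
Let $L'$ be presented by \eqref{eq:B2} and \eqref{eq:N2}. A
homomorphism $L'A\to B$ is an assignment of values $c_\ta(\sigma)\in B$
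to the generators $[\sigma](\ta)$ that respects all instances. Those of
\eqref{eq:B2} say that each $c_\ta:LFn\to B$ is a homomorphism. Those
of \eqref{eq:N2} say that $c_{f(\ta)}=c_\ta\circ Lf$. So $L'A$ is the
colimit of the diagram $\ta\mapsto LFn$. If $L$ preserves sifted
colimits, then so is $LA$, by Lemma~\ref{lem:dense}. Hence
$[\sigma](\ta)\mapsto L\ta(\sigma)$ is an isomorphism $L'A\to LA$. It
is natural in $A$ because $L(g\circ\ta)=Lg\circ L\ta$.

Conversely, a presented functor is the pointwise coequalizer of the two
natural transformations
\[
F\Bigl(\coprod_n E_n\times(U-)^n\Bigr)\rightrightarrows
F\Bigl(\coprod_n G_n\times(U-)^n\Bigr)
\]
which send a generator $((s,t),\ta)$ to the two sides of its instance.
Both functors preserve sifted colimits, since these are preserved by
$U$ and $F$ and commute with finite products and coproducts of sets. As
colimits commute with coequalizers, the presented functor preserves
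them too.
\end{proof}

\noindent We can now compare Part I with the logic $(L_T,\delta_T)$ of
\cite{KR}. By definition, $L_T:\BA\to\BA$ is the sifted colimit
preserving functor that agrees with $PTS$ on finitely generated free
algebras, where $P$ acts on arrows by inverse image and $S$ by
precomposition. So $L_TFn=PT(2^n)$. The semantics
$\delta_T:L_TP\to PT$ is determined by
\[
(\delta_T)_X\circ L_T\tY=PT\chi_\tY\qquad(\tY:Fn\to PX),
\]
and formulas are interpreted on a coalgebra $(X,\xi)$ through the
$L_T$-algebra $P\xi\circ(\delta_T)_X:L_TPX\to PX$.

\begin{corollary}\label{cor:LT}
The category $\Alg(L_T)$ is concretely isomorphic to the category of
modal algebras for $T$, and $P\xi\circ(\delta_T)_X$ corresponds to the
complex algebra of $(X,\xi)$.
\end{corollary}

\begin{proof}
For $L=L_T$, the schemes \eqref{eq:B2} and \eqref{eq:N2} amount to
\eqref{eq:B} and \eqref{eq:N}. By Theorem~\ref{thm:present},
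homomorphisms $\alpha:L_TA\to A$ therefore correspond to modal algebra
structures on $A$, via $[\sigma](\ta)=\alpha(L_T\ta(\sigma))$. The
morphisms agree because the elements $L_T\ta(\sigma)$ generate $L_TA$.
For $\alpha=P\xi\circ(\delta_T)_X$ the formula gives
\eqref{eq:complex}.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}[(1)]
\item By the corollary, Theorems~\ref{thm:JT} and~\ref{thm:main} are
the representation and strong completeness theorems for
$(L_T,\delta_T)$ itself.
\item Any other presentation of $L_T$ has the same algebras and the
same complex algebras. So Theorem~\ref{thm:JT} applies to it, and the
Lindenbaum argument of Theorem~\ref{thm:main} shows that its proof
system is strongly complete as well.
\end{enumerate}
\end{remark}

\section{Conclusion}

\noindent\textbf{Summary } Both theorems come from the tuples of an
algebra. In any variety they index a sifted colimit, and writing down
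its image under a functor gives a presentation of that functor
(Theorem~\ref{thm:present}). In a non-trivial Boolean algebra they
index a cofiltered limit of cubes. The same equations then attach a
compatible family to each ultrafilter, and lifting these families gives
the canonical model (Theorems~\ref{thm:JT} and~\ref{thm:main}).

\medskip\noindent\textbf{Further work } On the way to strong
completeness, \cite{KR} proves a representation theorem over general
ind-completions, which covers distributive lattices. We did not need
that theorem and have not reproved it. The retraction in
Lemma~\ref{lem:tuples} is not available in the ordered setting, since a
non-empty subposet of a cube need not be a monotone retract. It would
be useful to know for which functors on posets a diagram of cubes is
nevertheless enough.

\end{document}
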